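\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pos}{\operatorname{pos}}

\title{A Dichotomy for Optimal Dynamic Pricing in Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dynamic pricing posts item prices before each buyer arrives, without knowing who comes next. It is \emph{optimal} if it maximizes social welfare for every arrival order and every way of breaking ties. Cohen-Addad \emph{et al.}\ [EC'16] asked whether gross substitutes is the frontier for the existence of such prices. We show that it is exactly the frontier when one buyer has an arbitrary valuation $v$ and all other buyers, however many, are gross-substitutes buyers who want at most two items each.

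On the positive side, if $v$ is gross-substitutes then every such market admits an optimal dynamic pricing, computable in polynomial time.

On the negative side, for \emph{every} fixed rational valuation $v$ that is not gross-substitutes, deciding whether such a market admits an optimal dynamic pricing is PSPACE-complete, even when a Walrasian equilibrium is given. Thus a single buyer with an arbitrarily slight complementarity takes the problem from trivial to PSPACE-complete. Along the way we identify a gap in the proof of the maximal domain theorem of Berger, Eden and Feldman [WINE'20], and prove a stronger form of that theorem. The existence question for markets with two or more unrestricted gross-substitutes buyers remains open.
\end{abstract}

\section{Introduction}

A seller owns $m$ indivisible items and faces buyers whose valuations are public. The buyers come one at a time, in an unknown order. Each sees a price on every unsold item and leaves with a bundle that maximizes her value minus its price. The seller wants the final allocation to maximize social welfare.

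Walrasian prices do not solve this problem, since they need someone to break the buyers' ties~\cite{CEFF,HMRRV}. In fact, no fixed prices guarantee more than $2/3$ of the optimal welfare, even for unit-demand buyers~\cite{CEFF}. Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF} therefore allowed the seller to reset prices between arrivals. They proved that such \emph{dynamic prices} achieve optimal welfare in every unit-demand market, and that they can fail for coverage valuations. Gross substitutes (GS) is the largest class containing the unit-demand valuations for which a Walrasian equilibrium always exists~\cite{KC,GS,Yang,BEF}, and this led them to the following question.
\begin{quote}
\emph{Is gross substitutes also the frontier for optimal dynamic pricing?}
\end{quote}

Berger, Eden and Feldman~\cite{BEF} approached the question from both sides. They gave optimal dynamic prices for three multi-demand buyers. They also stated a maximal domain theorem: any non-GS valuation can be joined by unit-demand buyers so that no optimal dynamic pricing exists. Later positive results concern special multi-demand markets~\cite{BBS,PX} or special pairs of matroid valuations~\cite{BKK}. The negative results exhibit individual bad markets. They leave open the possibility that the good markets beyond GS have a simple description, as the markets with a Walrasian equilibrium do in terms of a linear program~\cite{BM}.

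\subsection{Our Results and Techniques}

Call a buyer \emph{small} if her valuation is GS and she wants at most two items, meaning that her value for a set is her value for its best subset of size at most two. Examples are unit-demand buyers, bi-demand buyers, and buyers who want one item from each of two categories. Given a valuation $v$ on an item set $M_0$, a \emph{$v$-market} has an item set $M\supseteq M_0$, one buyer with valuation $S\mapsto v(S\cap M_0)$, and any number of small buyers. Our main result is a dichotomy in $v$, made up of the next two theorems.

\begin{theorem}\label{thm:pos}
If $v$ is gross-substitutes, then every $v$-market admits an optimal dynamic pricing. For rational values, the prices can be computed with value queries in time polynomial in the numbers of items and buyers and the bit length of the values.
\end{theorem}

\begin{theorem}[Computational Maximal Domain Theorem]\label{thm:neg}
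Fix any rational-valued valuation $v$ that is not gross-substitutes. Deciding whether a given $v$-market admits an optimal dynamic pricing is PSPACE-complete. This holds even if a Walrasian equilibrium is part of the input and every small valuation is a sum of at most two unit-demand valuations on disjoint sets of items.
\end{theorem}

In Theorem~\ref{thm:neg} the only non-GS buyer has constant size; she may care about just two items. Without her, the market always has an optimal dynamic pricing, by Theorem~\ref{thm:pos}. With her, neither existence nor non-existence has efficiently checkable certificates, unless $\mathrm{NP}=\mathrm{PSPACE}$. In particular, no efficiently checkable criterion describes the good markets in any class that contains the small valuations and one rational non-GS valuation.

Our tools also give a stronger form of the maximal domain theorem of~\cite{BEF}.

\begin{theorem}\label{thm:mdt}
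Let $v$ be a non gross-substitutes valuation. There are unit-demand valuations on the same items such that the resulting market has a Walrasian equilibrium but no optimal dynamic pricing.
\end{theorem}

The markets built in~\cite{BEF} have no Walrasian equilibrium, and the failure of dynamic pricing is deduced from this. That deduction has a gap: for some $v$, the constructed market does admit an optimal dynamic pricing (Appendix~\ref{app:gap}). Theorem~\ref{thm:mdt} shows that their statement is nevertheless true.

\subsubsection{Techniques: Positive Results.}
As in~\cite{BBS,PX}, we start from suitable Walrasian prices and break ties by an ordering of the items. We build the ordering from the cheapest item upward, and keep each buyer's partial purchase extendable to an optimal allocation. Different buyers may need different optimal allocations, so it could happen that every remaining item is a bad next step for someone.

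We show that this does not happen. Each bad step is certified by a tight set of a submodular function. We weight these sets by a Nash equilibrium of an auxiliary bimatrix game, which makes every weighted set block an item of maximum total weight. A set that comes from a small buyer has exactly one unit of slack, and a greedy bundle of that buyer uses it up. A set that comes from the large buyer has no slack once her partial purchase is fixed. Summing gives a contradiction. The option of buying nothing needs separate care, since its price cannot be perturbed.

\subsubsection{Techniques: Negative Results.}
Every non-GS buyer is, at some positive prices, indifferent between exactly two bundles $A$ and $B$, where $B$ has at least two items outside $A$. We arrange that she receives $A$ in every optimal allocation. To keep her away from $B$, the seller must raise the price of a certain item $s$. The increase spreads through a network of small buyers, who would otherwise take the wrong items, and the seller fails if it reaches an item $t$. Each arrival changes the network. A buyer with two categories changes it in two places at once, and this suffices to encode quantified Boolean formulas.

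\vspace{0.1in}
\noindent{\bf Open problems.} We do not settle whether every GS market admits an optimal dynamic pricing. Our argument allows only one buyer whose blocking sets have slack above one, and so it does not cover the conjecture of D\"utting and V\'egh for two matroid rank buyers (see~\cite{BKK}). We also do not know the complexity of the problem in Theorem~\ref{thm:neg} when all small buyers are unit-demand.

\subsection{Related Work}

B\'erczi, B\'erczi-Kov\'acs and Sz\"ogi~\cite{BBS} gave optimal dynamic prices for any number of bi-demand buyers, assuming that optimal allocations meet every buyer's demand in full. Pashkovich and Xie~\cite{PX} handled tri-demand markets, four multi-demand buyers, and multi-demand markets with at most two optimal allocations. We take from these two papers the plan of perturbing well-chosen equilibrium prices, and uncrossing of problematic sets appears in~\cite{BBS}. Theorem~\ref{thm:pos} contains the bi-demand result and is incomparable with those of~\cite{PX}. B\'erczi, Kakimura and Kobayashi~\cite{BKK} treated two matroid rank buyers when one matroid is a partition matroid or both are strongly base orderable. Envy-free dynamic prices are studied in~\cite{BCGG}, and approximately optimal posted prices in~\cite{FGL,EFRS}.

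Maximal domain theorems go back to Gul and Stacchetti~\cite{GS}, whose proof was corrected in~\cite{Yang,BEF}. The market in Theorem~\ref{thm:mdt} is modeled on theirs. A single coverage market with a Walrasian equilibrium and no optimal dynamic pricing appears in~\cite{CEFF}. Roughgarden and Talgam-Cohen~\cite{RT} derive non-existence of pricing equilibria from the hardness of welfare maximization. In our hard instances the optimal allocations are known explicitly, and all the difficulty comes from the arrival order.

\section{Preliminaries}

There is a finite set $M$ of items and there are buyers $0,1,\dots,n$. Buyer $i$ has a monotone valuation $v_i:2^M\to\R_{\ge0}$ with $v_i(\emptyset)=0$. For a vector $p$ we write $p(S)=\sum_{e\in S}p_e$, and $\chi_S$ is the indicator vector of $S$. A bundle is \emph{demanded} by $i$ at prices $p$ if it maximizes $v_i(S)-p(S)$ among bundles of unsold items. An allocation $(S_0,\dots,S_n)$ of disjoint bundles is \emph{optimal} if it maximizes $\sum_i v_i(S_i)$.

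Nonnegative prices are \emph{Walrasian} if some allocation gives every buyer a demanded bundle and sells every item of positive price. In that case the allocations with these two properties are exactly the optimal ones.

\vspace{0.1in}
\noindent{\bf Dynamic Pricing.} In each round the seller posts nonnegative prices on the unsold items. An adversary then chooses a remaining buyer and one of her demanded bundles, and both leave. An \emph{optimal dynamic pricing} is a strategy for the seller that always ends in an optimal allocation.

\begin{definition}
A history of purchases is \emph{consistent} if some optimal allocation extends it. Prices are \emph{safe} after a consistent history if every possible next purchase keeps the history consistent.
\end{definition}

A strategy is optimal if and only if it always posts safe prices. Whether the seller can finish optimally after a consistent history depends only on the remaining buyers and items. Hence it makes no difference whether her prices may depend on the rest of the history.

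\vspace{0.1in}
\noindent{\bf Valuation Classes.} A valuation is \emph{gross-substitutes} if, whenever $S$ is demanded at $p$ and $p'\ge p$, some bundle demanded at $p'$ contains $\{e\in S: p_e=p'_e\}$. Markets of GS buyers have Walrasian prices~\cite{KC}. Additive valuations are GS, as are sums of unit-demand valuations on disjoint sets; see~\cite{Leme}. In Theorem~\ref{thm:neg}, a small buyer is specified by her values for sets of size at most two.

\section{Dynamic Pricing with One Large Gross-Substitutes Buyer}\label{sec:pos}

In this section we prove Theorem~\ref{thm:pos}. Buyer $0$ is GS and buyers $1,\dots,n$ are small. Every residual market has the same form (give buyer $0$ the zero valuation once she has left). It therefore suffices to find safe prices for the first round.

\subsection{Tools}

\noindent{\bf Base Sets.} A \emph{base set} on a finite set $V$ is a nonempty finite set $B\subseteq\Z_{\ge0}^V$ with the following exchange property. If $x,x'\in B$ and $x'_e>x_e$, then there is $w$ with $x'_w<x_w$ such that
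\[
x+\chi_e-\chi_w\in B\qquad\text{and}\qquad x'-\chi_e+\chi_w\in B .
\]
These are the sets of integer bases of integer polymatroids. All members have the same coordinate sum. The \emph{rank function} of $B$ is $r(X)=\max_{x\in B}x(X)$. A vector $y\in\Z_{\ge0}^V$ is \emph{independent} if $B^y:=\{x\in B:x\ge y\}$ is nonempty, and then $B^y$ is again a base set. We use three standard facts; see \cite[Chapter 4]{Murota} and \cite[Chapters 44 and 46]{Schrijver}.
\begin{itemize}
\item[(P1)] The function $r$ is submodular. Given an ordering $e_1,e_2,\dots$ of $V$, the \emph{greedy vector} with $x_{e_k}=r(\{e_1,\dots,e_k\})-r(\{e_1,\dots,e_{k-1}\})$ belongs to $B$. It is the unique minimizer over $B$ of any linear cost whose coefficients strictly increase along the ordering.
\item[(P2)] If $y,y'$ are independent and $y(V)<y'(V)$, then $y+\chi_w$ is independent for some $w$ with $y_w<y'_w$.
\item[(P3)] Let $B_i$ be base sets with rank functions $r_i$, and let $z\in\Z^V$ satisfy $z(V)=\sum_ir_i(V)$. Then $z=\sum_ix_i$ for some $x_i\in B_i$ if and only if $z(X)\le\sum_ir_i(X)$ for all $X\subseteq V$.
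\end{itemize}

\noindent{\bf Initial Prices.} Take an inclusion-minimal set of items on which the optimal welfare is attained, and price all other items above every buyer's value for $M$. We may thus assume that every optimal allocation sells all of $M$. Fix one, $(S_i^*)$, and define the convex set
\[
W=\{p\in\R^M:\ S_i^*\text{ is demanded by $i$ at $p$, for every } i\}.
\]
The set $W$ contains a strictly positive vector. Indeed, add an additive buyer with value $\varepsilon$ per item. For small $\varepsilon>0$ the allocation $(S_i^*)$ remains optimal, so any Walrasian prices of the larger market lie in $W$ and are at least $\varepsilon$. Hence we can fix a strictly positive $\pi$ in the \emph{relative interior} of $W$.

Let $k_i$ be the largest size of a bundle demanded by $i$ at $\pi$. As $\pi>0$, we have $k_i\le2$ for $i\ge1$. Put $V=M\cup\{*\}$, where $*$ stands for an unused unit of demand. Represent a demanded bundle $S$ of buyer $i$ by the vector $\chi_S+(k_i-|S|)\chi_*$, and let $B_i$ be the set of these vectors. Since GS valuations are $\mathrm M^\natural$-concave~\cite{FY}, each $B_i$ is a base set \cite[Chapter 6]{Murota}. Let $r_i$ be its rank function.

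With $z=\chi_M+(\sum_ik_i-|M|)\chi_*$, the optimal allocations correspond to the \emph{solutions}, by which we mean tuples $x_i\in B_i$ with $\sum_ix_i=z$. The \emph{slack} of $X\subseteq V$ is the nonnegative integer
\[
\varphi(X)=\sum_ir_i(X)-z(X).
\]

\begin{lemma}\label{lem:relint}
If $q\in\R^V$ satisfies $\sum_i\max_{x\in B_i}q\cdot x=q\cdot z$, then $q\cdot x$ is constant on each $B_i$. In particular, if $\varphi(X)=0$ then $x(X)$ is constant on each $B_i$.
\end{lemma}
\begin{proof}
Subtracting a constant from all coordinates, assume $q_*=0$, and view $q$ as a vector on $M$. The hypothesis says that each $S_i^*$ maximizes $q(S)$ among the bundles demanded by $i$ at $\pi$. So $\pi-\varepsilon q\in W$ for small $\varepsilon>0$. Since $\pi$ is in the relative interior, also $\pi+\varepsilon q\in W$ for small $\varepsilon>0$. Thus each $S_i^*$ also minimizes $q(S)$ among these bundles.
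\end{proof}

\noindent{\bf Feasible Partial Purchases.} A vector $y\in\Z_{\ge0}^V$ is \emph{feasible} for $i$ if $y\le x_i$ in some solution. For $y$ independent in $B_i$, let $r_i^y$ be the rank function of $B_i^y$, and put
\[
\varphi_i^y(X)=r_i^y(X)+\sum_{j\ne i}r_j(X)-z(X).
\]
This function is submodular and at most $\varphi$. By (P3), $y$ is feasible for $i$ if and only if $\varphi_i^y\ge0$.

\begin{definition}
Let $y$ be feasible for $i$. An element $e\in V$ is \emph{open} if $y+\chi_e$ is independent in $B_i$. It is \emph{forbidden} if it is open and $y+\chi_e$ is not feasible. A set $X$ \emph{blocks} an open element $e$ if $\varphi_i^y(X)=0$ and $x(X)<r_i^y(X)$ for every $x\in B_i$ with $x\ge y+\chi_e$.
\end{definition}

\noindent{\bf [Example]} Buyer $1$ wants one item from $\{a,b\}$ and one from $\{c,d\}$. Buyer $2$ wants one from $\{b,c\}$ and one from $\{d,a\}$. All values are $1$, so the optimal allocations split the items into $\{a,c\}$ and $\{b,d\}$. If $a$ is the cheapest item, either buyer would take it. Given $y=\chi_a$, item $d$ is forbidden for buyer $1$ and item $b$ is forbidden for buyer $2$. The next cheapest item must be $c$.

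\begin{lemma}\label{lem:block}
Let $y$ be feasible for $i$ and let $e$ be open.
\begin{enumerate}
\item For every $x\in B_i^y$, either $x\ge y+\chi_e$, or $x+\chi_e-\chi_w\in B_i^{y+\chi_e}$ for some open $w$.
\item If $e$ is forbidden, then some set blocks $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
For part 1, suppose $x_e=y_e$, and apply the exchange property to $x$ and any $x'\in B_i^{y+\chi_e}$. The resulting $w$ has $x_w>x'_w\ge y_w$. So $w$ is open and $x+\chi_e-\chi_w\ge y+\chi_e$.

For part 2, take $X$ with $\varphi_i^{y+\chi_e}(X)<0\le\varphi_i^y(X)$. Part 1 gives $r_i^{y+\chi_e}(X)\ge r_i^y(X)-1$. Hence $\varphi_i^y(X)=0$ and $r_i^{y+\chi_e}(X)<r_i^y(X)$.
\end{proof}

For small buyers, blocking sets have a rigid form.

\begin{lemma}\label{lem:small}
Let $y$ be feasible for a buyer $j\ge1$, and suppose some element is forbidden. Then $k_j=2$, and $y=\chi_u$ for some $u\in V$. A single set $X$ blocks all forbidden elements. It satisfies $\varphi(X)=1$ and $r_j(X)=2$, and it contains neither $u$ nor any element that it blocks.
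\end{lemma}
\begin{proof}
Let $X$ block an element $e$. Then $r_j^y(X)\ge1$. Also $x(X)$ is not constant on $B_j$, so $\varphi(X)\ge1$ by Lemma~\ref{lem:relint}. From $\varphi_j^y(X)=0$ we get
\[
2\ge k_j\ge r_j(X)=r_j^y(X)+\varphi(X)\ge2 .
\]
Thus $k_j=r_j(X)=2$ and $r_j^y(X)=\varphi(X)=1$. In particular $y\ne0$, and as $e$ is open, $y=\chi_u$ for some $u$. The vector $\chi_u+\chi_e\in B_j$ has value less than $1$ on $X$, so $u,e\notin X$.

Now let $X$ and $Y$ be two blocking sets. Since $\varphi_j^y$ is nonnegative and submodular, it vanishes on $X\cap Y$ and $X\cup Y$, and the submodular inequality for $r_j^y$ on $X,Y$ is an equality. We have $r_j^y(X\cup Y)=1$ because $u\notin X\cup Y$. Hence $r_j^y(X\cap Y)=1$, and $X\cap Y$ blocks everything that $X$ or $Y$ blocks. By Lemma~\ref{lem:block}, the intersection of all blocking sets is as required.
\end{proof}

\subsection{There Are No Dead Ends}

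The next lemma is the heart of the proof. The vectors $y_i$ in it need not extend to a common solution.

\begin{lemma}\label{lem:key}
For each buyer $i$, let $y_i$ be feasible for $i$. Let $U\subseteq V$ be a nonempty set containing every element that is open for some buyer. Then some element of $U$ is forbidden for no buyer.
\end{lemma}
\begin{proof}
Suppose otherwise. We form an indexed list of sets $(X_a)$, each belonging to a buyer. Buyer $0$ contributes one blocking set for each of her forbidden elements. Each buyer $j\ge1$ who has a forbidden element contributes the single set from Lemma~\ref{lem:small}. Every element of $U$ is then blocked by a set on the list, where blocking always refers to the buyer who owns the set.

Consider the following bimatrix game. The row player chooses $e\in U$ and the column player chooses an index $a$. The row player gets $1$ if $e\in X_a$, and the column player gets $1$ if $X_a$ blocks $e$. All other payoffs are $0$. Let $(\mu,\lambda)$ be a mixed Nash equilibrium~\cite{Nash}, and set
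\[
q=\sum_a\lambda_a\chi_{X_a}.
\]
Every element in the support of $\mu$ maximizes $q$ over $U$. The column player's equilibrium payoff is positive, since she can block any given element. Therefore
\begin{equation}\label{eq:nash}
\text{if $\lambda_a>0$, then $X_a$ blocks an element $e_a$ that maximizes $q$ over $U$.}
\end{equation}

\emph{Small buyers.} Suppose $\lambda_a>0$ and $X_a$ belongs to $j\ge1$, with $y_j=\chi_u$. We claim that some maximizer $x_j$ of $q$ over $B_j$ has a positive coordinate at $e_a$. Take any maximizer $x$. If $x_{e_a}=0$, apply the exchange property to $x$ and $\chi_u+\chi_{e_a}$. We get $w$ such that both $x+\chi_{e_a}-\chi_w$ and $\chi_u+\chi_w$ lie in $B_j$. The second vector shows that $w$ is open, so $q_w\le q_{e_a}$. The first is therefore a maximizer, which proves the claim. Since $e_a\notin X_a$ and $r_j(X_a)=2=k_j$,
\begin{equation}\label{eq:gap}
r_j(X_a)-x_j(X_a)\ge1 .
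\end{equation}
For every other buyer $j\ge1$, let $x_j$ be any maximizer of $q$ over $B_j$. Let $\Lambda$ be the total $\lambda$-weight of the sets belonging to buyers $j\ge1$.

Let $y$ be either $y_0$ or $0$, and let $x_0$ maximize $q$ over $B_0^y$. Write $\rho_0=r_0^y$, and $\rho_j=r_j$ for $j\ge1$. Expanding the definitions gives
\begin{equation}\label{eq:main}
\sum_a\lambda_a\varphi_0^y(X_a)\;=\;\sum_i\sum_a\lambda_a\bigl(\rho_i(X_a)-x_i(X_a)\bigr)\;+\;q\cdot\Bigl(\sum_ix_i-z\Bigr).
\end{equation}
Each term of the double sum is nonnegative. So is the last term, because $y$ is feasible and the $x_i$ are maximizers.

\emph{Case 1: some set $X_b$ of buyer $0$ has $\lambda_b>0$.} Take $y=y_0$. By \eqref{eq:nash} and Lemma~\ref{lem:block}(1), we may choose the maximizer $x_0$ with $x_0\ge y_0+\chi_{e_b}$. As $X_b$ blocks $e_b$, we get $\rho_0(X_b)-x_0(X_b)\ge1$. Together with \eqref{eq:gap}, the right side of \eqref{eq:main} is at least $\lambda_b+\Lambda$. On the left, $\varphi_0^{y_0}$ vanishes on the sets of buyer $0$, and $\varphi_0^{y_0}\le\varphi=1$ on the other sets. So the left side is at most $\Lambda$, a contradiction.

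\emph{Case 2: there is no such set, so $\Lambda=1$.} Take $y=0$. The left side of \eqref{eq:main} equals $1$, and the double sum is at least $1$ by \eqref{eq:gap}. So the last term is zero, and by Lemma~\ref{lem:relint} \emph{every} member of every $B_j$ maximizes $q$. Whenever $\lambda_a>0$ and $X_a$ belongs to $j$, we may therefore choose $x_j=y_j+\chi_{e_a}$ instead. This vector vanishes on $X_a$, by Lemma~\ref{lem:small}. The double sum is now at least $2$, again a contradiction.
\end{proof}

\subsection{The Pricing Scheme}

Algorithm~\ref{alg} orders $V$ one element at a time. For the current prefix $P$ and $e\notin P$, write $\Delta_i(e)=r_i(P\cup\{e\})-r_i(P)$.

\vspace{5pt}
\begin{algorithm}[H]
\caption{Prices for one round.}\label{alg}
Price out unnecessary items and compute $\pi$. Set $P=\emptyset$, and $y_i=0$ for every $i$.\\
\While{$P\ne V$}{
Choose $e\in V\setminus P$ such that $y_i+\Delta_i(e)\chi_e$ is feasible for every buyer $i$.\label{step:choose}\\
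Add $\Delta_i(e)\chi_e$ to each $y_i$. Then add $e$ to $P$ and set $\pos(e)=|P|$.
}
\Return $p_e=\pi_e+\delta\,(\pos(e)-\pos(*))$ for $e\in M$, with $\delta>0$ sufficiently small.
\end{algorithm}
\vspace{5pt}

A buyer may take several units of $*$ at once, and all of them have price $0$. Since Lemma~\ref{lem:key} concerns single units, one more argument is needed.

\begin{lemma}\label{lem:step}
An element as in step~\ref{step:choose} always exists.
\end{lemma}
\begin{proof}
By induction each $y_i$ is feasible and $y_i(P)=r_i(P)$. By (P1), each $y_i+\Delta_i(e)\chi_e$ is independent. For an item $e$ we have $\Delta_i(e)\le r_i(\{e\})\le1$.

If $*\in P$, apply Lemma~\ref{lem:key} with $U=V\setminus P$, which contains all open elements. The resulting item is a valid choice.

Suppose $*\notin P$ and $*$ is not a valid choice. If $y_i+\Delta_i(*)\chi_*$ is feasible for $i$, put $y_i'=y_i$. Otherwise put $y_i'=y_i+d_i\chi_*$, where $d_i<\Delta_i(*)$ is the largest integer for which this vector is feasible. With respect to the vectors $y_i'$, the element $*$ is forbidden for at least one buyer. So Lemma~\ref{lem:key}, with $U=V\setminus P$, gives an \emph{item} $e\notin P$ that is forbidden for nobody.

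Consider a buyer with $\Delta_i(e)=1$. We claim that $e$ is open with respect to $y_i'$. This is clear if $y_i'=y_i$. Otherwise, use (P2) repeatedly to augment $y_i+\chi_e$ from $y_i+\Delta_i(*)\chi_*$. This shows that $y_i+\chi_e+(\Delta_i(*)-1)\chi_*$ is independent, and the claim follows since $d_i<\Delta_i(*)$. As $e$ is open and not forbidden, $y_i'+\chi_e$ is feasible, and hence so is $y_i+\chi_e$. Thus $e$ is a valid choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
When the loop ends, $y_i$ is the greedy vector of $B_i$ for the computed ordering. It is feasible, so it represents the bundle of $i$ in some optimal allocation. For small $\delta$ the prices $p$ are positive, and every bundle demanded at $p$ is demanded at $\pi$. If $x\in B_i$ represents $S$, then
\[
p(S)-\pi(S)=\delta\Bigl(\sum_{e\in V}\pos(e)\,x_e-k_i\pos(*)\Bigr).
\]
By (P1), $y_i$ is the unique minimizer of this expression. So it represents the only bundle that $i$ demands at $p$, and the prices are safe. The running time is discussed in Appendix~\ref{app:missing}.
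\end{proof}

\section{Maximal Domain Theorems for Existence and Complexity}\label{sec:neg}

In this section we prove Theorems~\ref{thm:mdt} and~\ref{thm:neg}. Buyer $0$ has a non-GS valuation $v$ on $M_0$. We begin with a refinement of the price characterizations of GS in~\cite{RGP,BEF}, proved in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:normal}
There are strictly positive prices $\pi$ on $M_0$, rational if $v$ is, at which $v$ has exactly two demanded bundles $A$ and $B$, with $|B\setminus A|\ge2$.
\end{lemma}

Fix distinct $b_1,b_2\in B\setminus A$. Both of our constructions contain the following \emph{anchor} buyers, each of whom values a single item.
\begin{itemize}
\item For each $e\in M_0\setminus(A\cup B)$, an anchor values $e$ at $\pi_e+1$.
\item For each $e\in(A\triangle B)\setminus\{b_1,b_2\}$, an anchor values $e$ at $\pi_e$.
\end{itemize}
Call an allocation \emph{anchored} if buyer $0$ gets $A$, the anchors of items in $A$ get nothing, and every other anchor gets her item. For posted prices $p$ we write $q=p-\pi$.

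\begin{lemma}\label{lem:push}
Suppose all optimal allocations are anchored. As long as buyer $0$, all anchors and the items $b_1,b_2$ remain, safe prices satisfy $q_{b_1}+q_{b_2}>0$.
\end{lemma}
\begin{proof}
All of $M_0$ is unsold. The anchor of $e\in A\setminus B$ must strictly prefer not to buy, so $q_e>0$. The anchor of $e\in B\setminus(A\cup\{b_1,b_2\})$ must strictly prefer to buy, so $q_e<0$. Buyer $0$ must strictly prefer $A$ to $B$, so $q(B\setminus A)>q(A\setminus B)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mdt}]
Take buyer $0$, the anchors, and two more unit-demand buyers. The first values $b_k$ at $\pi_{b_k}+1$ for $k=1,2$. The second values $b_2$ at $\pi_{b_2}$. At prices $\pi$ the first buyer needs one of $b_1,b_2$, so buyer $0$ cannot receive $B$. It follows that exactly one allocation sells all items and gives everyone a demanded bundle. It is anchored, and gives $b_1$ to the first buyer and $b_2$ to the second. So $\pi$ is Walrasian and this is the unique optimal allocation. Safe prices must satisfy $q_{b_1}<q_{b_2}$ because of the first buyer, and $q_{b_2}<0$ because of the second. This contradicts Lemma~\ref{lem:push}.
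\end{proof}

\subsection{Wish Networks}

To prove hardness, we replace the inequalities $q_{b_1}<q_{b_2}<0$ by long chains of inequalities that appear and disappear as buyers leave.

A \emph{wish network} is a set $N$ of items with $N\cap M_0=\{b_1,b_2\}$, partitioned into \emph{blocks} of size one or two. A block with $k$ items has $k$ \emph{slots}. Each slot \emph{wishes} for a set of items in other blocks, and the blocks can be ordered so that slots wish only for items of later blocks. The \emph{category} of a slot consists of its block and the items it wishes for. Each slot belongs to a buyer, and each such buyer has one slot or two slots with disjoint categories.

There are four special one-item blocks $\{b_1\},\{b_2\},\{s\},\{t\}$, whose slots belong to four buyers with no other slots. The slots of $b_1$ and $b_2$ wish for $s$ alone, and no other slot wishes for $s$. No slot wishes for $b_1$ or $b_2$. The slot of $t$ wishes for nothing.

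Extend $\pi$ by $\pi_e=1$ on $N\setminus M_0$. A slot values each item $e$ in its category at $\pi_e+1$, except that the slot of $t$ values $t$ at $\pi_t$. A buyer's value for a bundle is the sum, over her slots, of the largest value of an item of the bundle in that category. These buyers are small. Together with buyer $0$ and the anchors, they form a $v$-market.

\begin{lemma}\label{lem:opt}
The prices $\pi$ are Walrasian. An allocation is optimal if and only if it is anchored and, in every block, gives one item of the block to each of its slots.
\end{lemma}
\begin{proof}
At $\pi$, a network buyer demands exactly one item from each of her categories and nothing else; for the slot of $t$, buying nothing is demanded too. So the allocations described sell all items and give everyone a demanded bundle. Thus $\pi$ is Walrasian and they are optimal.

Conversely, an optimal allocation sells all items and gives everyone a demanded bundle. Buyer $0$ does not get $B$, since otherwise the slots of $b_1$ and $b_2$ would both need $s$. So she gets $A$, and the allocation is anchored. Now go through the blocks in order. The items of a block lie only in the categories of its own slots and of earlier slots. By induction the earlier slots are already filled from their own blocks.
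\end{proof}

After a consistent history, each block therefore has equally many remaining items and slots. The next two lemmas say what safe prices must satisfy, and when they exist.

\begin{lemma}\label{lem:nec}
Let $p$ be safe after a consistent history.
\begin{enumerate}
\item If a remaining slot wishes for an unsold item $e'$, then $q_e<q_{e'}$ for some unsold item $e$ of its block.
\item If buyer $0$, the anchors and the buyers of the four special blocks all remain, then $q_t<0<q_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A demanded bundle of the slot's owner fills the slot with an item $e$ of its block. Replacing $e$ by $e'$ changes her utility by $q_e-q_{e'}$. The new bundle would make the history inconsistent, so it is not demanded. This proves part 1. By Lemma~\ref{lem:push} one of $q_{b_1},q_{b_2}$ is positive, so part 1 gives $q_s>0$. Finally, the buyer of $t$ must strictly prefer $t$ to nothing.
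\end{proof}

After a consistent history, define the set $R$ of \emph{raised} items as the smallest subset of $N\setminus\{b_1,b_2\}$ with the following two properties.
\begin{itemize}
\item If $s$ is unsold, then $s\in R$.
\item If a slot remains and all unsold items of its block lie in $R$, then all unsold items it wishes for lie in $R$. We then say that the slot \emph{fires}.
\end{itemize}

\begin{lemma}\label{lem:suff}
Suppose $t\notin R$. In each block with unsold items, designate one of them, choosing an item outside $R$ whenever there is one. Then there are safe prices at which every remaining slot would be filled with the designated item of its block.
\end{lemma}
\begin{proof}
List the unsold items of $N\setminus\{b_1,b_2\}$ as $e_1,\dots,e_L$, block by block in order, with the designated item first in each block. For a small $\delta>0$, put
\[
q_{e_k}=\begin{cases}\delta k&\text{if }e_k\in R,\\ \delta(k-L-1)&\text{if }e_k\notin R.\end{cases}
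\]
Put $q_{b_1}=q_{b_2}=\delta/2$. With $\gamma=\delta/(2|M_0|)$, put $q_e=\gamma$ on $A\setminus B$, put $q_e=-\gamma$ on $B\setminus(A\cup\{b_1,b_2\})$, and put $q_e=0$ on the rest of $M_0$. For small $\delta$, all prices are positive and all $|q_e|<1$.

The anchors act as required. Since $q(B)-q(A)\ge\delta-\gamma|M_0|>0$, buyer $0$ demands only $A$ when $\delta$ is small. The slots of $b_1$ and $b_2$ take their own items, since $q_s\ge\delta$ if $s$ is unsold. The slot of $t$ takes $t$, since $q_t<0$.

Any other slot takes the item of its category with the smallest $q$. Within its block this is the designated item $e$. Let $e'$ be an unsold item it wishes for, so that $e'$ comes later in the list. If $e\notin R$ then $q_e<q_{e'}$. If $e\in R$ then the slot fires, so $e'\in R$ and again $q_e<q_{e'}$.
\end{proof}

\subsection{The Reduction}

We reduce from the PSPACE-complete problem~\cite{SM} of deciding whether a formula
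\[
\Phi=Q_1x_1\,Q_2x_2\cdots Q_kx_k\;\;C_1\wedge\dots\wedge C_l
\]
is true, where each $Q_j$ is $\exists$ or $\forall$ and each clause is a nonempty disjunction of distinct literals. The seller will play the existential role.

\vspace{0.1in}
\noindent{\bf Components.} Each component has an \emph{entry} item (a selector has two) and an \emph{outlet} slot. To \emph{connect} one component to another, we make the outlet of the first wish for the entry of the second.
\begin{itemize}
\item A \emph{link} of a buyer $\beta$ is a one-item block whose slot belongs to $\beta$. The item is the entry and the slot is the outlet.
\item A \emph{junction} is a link of a new buyer who has no other slot. We treat $\{s\}$ and $\{t\}$ as junctions.
\item A \emph{gate} of $\beta$ consists of two blocks $\{g,f\}$ and $\{h\}$ and a new buyer, its \emph{keeper}. One slot of $\{g,f\}$ belongs to $\beta$ and wishes for $h$. The other belongs to the keeper and is the outlet. The slot of $\{h\}$ also belongs to the keeper, and wishes for $t$. The entry is $g$.
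\item A \emph{selector} of $\beta$ for a variable $x$ is a block $\{c_x,c_{\neg x}\}$. One slot belongs to $\beta$ and wishes for nothing. The other belongs to a new buyer and is the outlet. Both items are entries.
\end{itemize}
Informally, a link passes on a price increase while its owner is present. A gate passes it on after its owner has left, provided that she left when the increase had already reached the gate.

\vspace{0.1in}
\noindent{\bf The Network.} For every literal $\ell$ there is a buyer $[\ell]$. There are also \emph{copies} of $\ell$: a buyer $\ell^0$, and a buyer $\ell^C$ for each clause $C$ containing $\ell$. For every existential variable $x_j$ there is a buyer $\sigma_j$.

The network is a sequence of junctions from $s$ to $t$, with a \emph{section} between every two consecutive junctions. A section consists of parallel \emph{routes}. A route is a sequence of components connected in series from the first junction to the second. For $j=1,\dots,k$ in turn, we add the following sections.
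\begin{enumerate}
\item If $x_j$ is existential, a \emph{start section}, whose only route is a gate of $\sigma_j$.
\item A \emph{choice section} with two routes: a gate of $[x_j]$, and a gate of $[\neg x_j]$.
\item For each $\ell\in\{x_j,\neg x_j\}$, a \emph{copy section} with two routes. One is a link of $[\ell]$. The other is a series of gates, one for each copy of $\ell$.
\item If $x_j$ is existential, a \emph{test section} with two routes that share a selector of $\sigma_j$ for $x_j$. For $\ell\in\{x_j,\neg x_j\}$, the route consists of a link of $\ell^0$ followed by the selector, entered at $c_\ell$.
\end{enumerate}
The last section is the \emph{clause section}, which ends at $t$. It has one route for each clause $C$, made of a link of $\ell^C$ for each $\ell\in C$.

Each buyer $[\ell]$, $\ell^0$, $\ell^C$ or $\sigma_j$ owns one gate and at most one link or selector, which lies in a later section. Her two categories are disjoint. So are the two categories of a keeper, since no gate is connected to $t$. All wishes point forward. We thus obtain a wish network, in polynomial time.

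\begin{lemma}\label{lem:false}
If $\Phi$ is false, then the market has no optimal dynamic pricing.
\end{lemma}
\begin{proof}
Suppose the seller always posts safe prices. Our adversary sends only buyers of the form $\sigma_j$, $[\ell]$, $\ell^0$ or $\ell^C$. So $q_t<0<q_s$ in every round, by Lemma~\ref{lem:nec}.

Call an unsold item $e$ \emph{pinned} if there is a sequence $s=e_0,\dots,e_d=e$ such that, for each $i<d$, the item $e_i$ is the only unsold item of its block and the remaining slot of that block wishes for $e_{i+1}$. By Lemma~\ref{lem:nec}, a pinned item has $q_e>0$. We reach a contradiction by pinning $t$.

Suppose the entry $g$ of a gate of $\beta$ is pinned and $\beta$ remains. By Lemma~\ref{lem:nec},
\[
\min(q_g,q_f)<q_h<q_t<0<q_g .
\]
So if $\beta$ is sent now, she buys $f$. Then $g$ is the only unsold item of its block and the outlet remains, so the next entry becomes pinned. We call this \emph{opening} the gate. Any other purchase of $\beta$ is in a later section, and does not affect the sequence built so far.

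The adversary passes through the sections in order, following a winning strategy of the universal player. In a start section it opens the gate of $\sigma_j$. This buyer also buys a selector item $c_\ell$, and the adversary declares $\ell$ true. For a universal variable, it takes the true literal $\ell$ from its strategy.

In the choice section it opens the gate of $[\ell]$, and in the copy section of $\ell$ it opens all the gates in turn. It never sends $[\neg\ell]$ or a copy of $\neg\ell$. Hence the copy section of $\neg\ell$ is passed through the link of $[\neg\ell]$. The test section, if there is one, is passed through the link of $(\neg\ell)^0$ and the unsold item $c_{\neg\ell}$.

In the end some clause $C$ has only false literals. All buyers $\ell^C$ with $\ell\in C$ remain, so their links pin $t$.
\end{proof}

\begin{lemma}\label{lem:true}
If $\Phi$ is true, then the market has an optimal dynamic pricing.
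\end{lemma}
\begin{proof}
We first record three facts that hold after every consistent history.
\begin{enumerate}
\item[(a)] In each gate, $f$ and $h$ are not raised. Nobody wishes for $f$. Only the gate's owner wishes for $h$. If she remains and $h$ is unsold, then the keeper remains too, so $f$ is unsold and the owner's slot does not fire.
\item[(b)] If the outlet of a gate fires, then the gate's owner has left and bought $f$. Indeed, the keeper remains, and $f$ must be sold by (a).
\item[(c)] If an entry $e$ is raised, then there is a sequence of connected components leading from $s$ to $e$, all of whose outlets fire, and each of which is entered at a raised item. Indeed, by (a), every raised item other than $s$ is wished for by a firing outlet, and a component with a firing outlet has a raised entry. In particular, every section before $e$ has a route whose outlets all fire.
\end{enumerate}

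Say that $x_j$ \emph{receives its value} when the first of $[x_j]$ and $[\neg x_j]$ leaves; the literal of that buyer is \emph{true}. Fix a winning strategy of the existential player. In each round the seller uses Lemma~\ref{lem:suff}, with the following designations in blocks that still have two items.
\begin{itemize}
\item In a gate, she designates $f$ if $g$ is raised, and $g$ otherwise.
\item In the selector for $x_j$, if $x_1,\dots,x_{j-1}$ all have values, she designates $c_\ell$, where $\ell$ is the literal that the strategy makes true given these values. Otherwise she designates either item.
\end{itemize}
These designations are allowed. For gates this follows from (a). If a selector has two items then $\sigma_j$ remains, so by (b) and (c) neither item is raised.

It remains to show that $t$ never becomes raised. Consider the first time it does. All earlier purchases followed the designations, and by (c) every section now has a route whose outlets all fire.

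By (b), applied to the choice sections, every variable has a value. If $\ell$ is true then $[\ell]$ has left, so her link does not fire. The gates of its copy section must fire instead. By (b),
\begin{equation}\label{eq:copies}
\text{all copies of every true literal have left.}
\end{equation}

Let $x_j$ be existential. The gate of $\sigma_j$ fires, so $\sigma_j$ bought $f$. Thus $g$ was raised \emph{at the time she arrived}. By (b) and (c) at that time, $x_1,\dots,x_{j-1}$ already had their values. The outlet of the selector remains even now, so both selector items were then unsold. Hence $\sigma_j$ bought $c_\ell$, where $\ell$ is the literal prescribed by the strategy. The firing route of the test section must enter at $c_{\neg\ell}$, so $(\neg\ell)^0$ remains. By \eqref{eq:copies}, $\neg\ell$ is not true, and so $\ell$ is true.

The assignment therefore follows the winning strategy, and every clause contains a true literal. By \eqref{eq:copies}, every route of the clause section has a link whose owner has left. No such route fires, a contradiction.
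\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Lemmas~\ref{lem:false} and~\ref{lem:true} give PSPACE-hardness. The small buyers have the stated form, and Lemma~\ref{lem:opt} supplies the Walrasian equilibrium. Membership in PSPACE is shown in Appendix~\ref{app:missing}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} K.~B\'erczi, E.~R. B\'erczi-Kov\'acs, and E.~Sz\"ogi. A dual approach for dynamic pricing in multi-demand markets. arXiv:2107.05131, 2021.

\bibitem{BCGG} K.~B\'erczi, L.~Codazzi, J.~Golak, and A.~Grigoriev. Envy-free dynamic pricing schemes. arXiv:2301.01529, 2023.

\bibitem{BKK} K.~B\'erczi, N.~Kakimura, and Y.~Kobayashi. Market pricing for matroid rank valuations. \emph{SIAM Journal on Discrete Mathematics}, 35(4):2662--2678, 2021.

\bibitem{BEF} B.~Berger, A.~Eden, and M.~Feldman. On the power and limits of dynamic pricing in combinatorial markets. In \emph{WINE}, 2020. arXiv:2002.06863.

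\bibitem{BM} S.~Bikhchandani and J.~W. Mamer. Competitive equilibrium in an exchange economy with indivisibilities. \emph{Journal of Economic Theory}, 74(2):385--413, 1997.

\bibitem{CEFF} V.~Cohen-Addad, A.~Eden, M.~Feldman, and A.~Fiat. The invisible hand of dynamic market pricing. In \emph{EC}, 2016. arXiv:1511.05646.

\bibitem{EFRS} T.~Ezra, M.~Feldman, T.~Roughgarden, and W.~Suksompong. Pricing multi-unit markets. In \emph{WINE}, 2018.

\bibitem{FGL} M.~Feldman, N.~Gravin, and B.~Lucier. Combinatorial auctions via posted prices. In \emph{SODA}, 2015.

\bibitem{FY} S.~Fujishige and Z.~Yang. A note on Kelso and Crawford's gross substitutes condition. \emph{Mathematics of Operations Research}, 28(3):463--469, 2003.

\bibitem{GS} F.~Gul and E.~Stacchetti. Walrasian equilibrium with gross substitutes. \emph{Journal of Economic Theory}, 87(1):95--124, 1999.

\bibitem{HMRRV} J.~Hsu, J.~Morgenstern, R.~Rogers, A.~Roth, and R.~Vohra. Do prices coordinate markets? In \emph{STOC}, 2016.

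\bibitem{KC} A.~S. Kelso and V.~P. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 50(6):1483--1504, 1982.

\bibitem{Murota} K.~Murota. \emph{Discrete Convex Analysis}. SIAM, 2003.

\bibitem{Nash} J.~Nash. Non-cooperative games. \emph{Annals of Mathematics}, 54(2):286--295, 1951.

\bibitem{Leme} R.~Paes Leme. Gross substitutability: An algorithmic survey. \emph{Games and Economic Behavior}, 106:294--316, 2017.

\bibitem{RGP} H.~Reijnierse, A.~van Gellekom, and J.~A.~M. Potters. Verifying gross substitutability. \emph{Economic Theory}, 20(4):767--776, 2002.

\bibitem{RT} T.~Roughgarden and I.~Talgam-Cohen. Why prices need algorithms. In \emph{EC}, 2015.

\bibitem{SchrijverLP} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{Schrijver} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.

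\bibitem{SM} L.~J. Stockmeyer and A.~R. Meyer. Word problems requiring exponential time. In \emph{STOC}, 1973.

\bibitem{Yang} Y.-Y. Yang. On the maximal domain theorem: A corrigendum to ``Walrasian equilibrium with gross substitutes''. \emph{Journal of Economic Theory}, 172:505--511, 2017.

\end{thebibliography}

\appendix

\section{Missing Proofs from Sections \ref{sec:pos} and \ref{sec:neg}}\label{app:missing}

\subsection{Running Time of Algorithm \ref{alg}}

Optimal allocations for GS buyers can be computed in polynomial time with value queries~\cite{Leme}. Trying to delete the items one at a time gives a minimal item set. A bundle is demanded by a GS buyer if and only if adding, removing or swapping a single item does not improve it~\cite{GS}. So $W$ is described by polynomially many inequalities, and linear programming finds a positive point in its relative interior.

We know one member of each $B_i$, and membership in $B_i$ takes one value query. Hence $r_i$ can be evaluated by repeated improving exchanges. Feasibility of a vector is then a polymatroid intersection problem, solvable in polynomial time \cite[Chapter 47]{Schrijver}. The algorithm makes $O(n|V|^2)$ such tests. Finally, it suffices to choose $\delta$ so that the prices are positive and each greedy bundle strictly beats all bundles obtained from it by one addition, removal or swap. These are polynomially many linear conditions.

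\subsection{Proof of Lemma \ref{lem:normal}}

By~\cite{RGP}, $v$ is GS if and only if it is submodular and, for every $S$ and distinct $a,b,c\notin S$,
\[
v(S\cup\{a\})+v(S\cup\{b,c\})\le\max\bigl\{v(S\cup\{b\})+v(S\cup\{a,c\}),\ v(S\cup\{c\})+v(S\cup\{a,b\})\bigr\}.
\]
For a set $S$ at which a condition fails, write $w(E)=v(S\cup E)$ and $u(E)=w(E)-\pi(E)$. Following~\cite{BEF}, we first price the set $K$ of two or three items involved.

Suppose $v$ is not submodular, say $w(\emptyset)+w(bc)=w(b)+w(c)+2\varepsilon$ with $\varepsilon>0$. Put $\pi_b=w(b)-w(\emptyset)+\varepsilon$ and $\pi_c=w(c)-w(\emptyset)+\varepsilon$. These prices are positive, and $u(\emptyset)=u(bc)=u(b)+\varepsilon=u(c)+\varepsilon$.

Otherwise $v$ is submodular and the displayed inequality fails, by $3\varepsilon>0$ say. Put
\begin{align*}
\pi_b&=w(bc)-w(c)-\varepsilon&&\ge w(ab)-w(a)+2\varepsilon,\\
\pi_c&=w(bc)-w(b)-\varepsilon&&\ge w(ac)-w(a)+2\varepsilon,\\
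\pi_a&=w(a)+w(bc)-w(b)-w(c)-2\varepsilon&&\ge w(ac)-w(c)+\varepsilon .
\end{align*}
These prices are positive. We have $u(a)=u(bc)=u(b)+\varepsilon=u(c)+\varepsilon$, and $u(ab),u(ac)\le u(a)-2\varepsilon$. Submodularity gives $u(\emptyset)\le u(b)+u(c)-u(bc)<u(a)$ and $u(abc)\le u(ab)+u(ac)-u(a)<u(a)$.

In both cases $u$ has exactly two maximizers among subsets of $K$, namely $E_B=\{b,c\}$ and a set $E_A$ disjoint from it. Price the items outside $S\cup K$ at $v(M_0)+1$, and price the $i$-th item of $S$ at $2^i\eta$. At $\eta=0$, the demanded bundles are the sets $S'\cup E$ with $S'\subseteq S$, $E\in\{E_A,E_B\}$ and $v(S'\cup E)=v(S\cup E)$. For small rational $\eta>0$, every demanded bundle is among these, even if $\pi_b$ is changed by $O(\eta)$.

Distinct subsets of $S$ have distinct prices, so for each of $E_A$ and $E_B$ there is a unique cheapest such $S'$. Call the resulting bundles $A$ and $B$. Their utilities differ by $O(\eta)$, and we change $\pi_b$ to make them equal. They are then the only demanded bundles, and $b,c\in B\setminus A$. \qed

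\subsection{Membership in PSPACE}

The demanded bundles at $p$ depend only on the signs of the affine forms $p(S)-p(T)-v_i(S)+v_i(T)$. Their coefficients lie in $\{0,\pm1\}$ and their constant terms have polynomial bit length. So every sign pattern realized by nonnegative prices is realized by nonnegative rational prices of polynomial bit length \cite[Chapter 10]{SchrijverLP}. The pricing game thus has polynomially many rounds, with moves of polynomial size. Whether a bundle is demanded, and whether an allocation is optimal, can be checked by enumeration in polynomial space. Depth-first search of the game tree decides the winner in polynomial space.

\section{The Earlier Maximal Domain Construction}\label{app:gap}

We refer to the arXiv version of~\cite{BEF}. Let $v$ have value $1$ for $\{d,b,c\}$ and value $0$ for its proper subsets. The construction there takes $A=\{d\}$ and $B=\{d,b,c\}$. It adds unit-demand buyers who value only $b$ and $c$, one of them at more than $1$. In every optimal allocation the buyer with valuation $v$ gets value $0$, so $d$ is not needed.

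The market has no Walrasian equilibrium. However, the seller can put a prohibitive price on $d$. What remains is a unit-demand market, which has an optimal dynamic pricing.

The step that fails is in the lemma that derives a Walrasian equilibrium from a dynamic pricing. It lowers the prices on $A\cap B$ to zero and assumes that this leaves the buyer's demand outside $A\cap B$ unchanged. Our proof of Theorem~\ref{thm:mdt} avoids the problem because all prices in Lemma~\ref{lem:normal} are positive. Every item must then be sold, and the anchors keep the seller from pricing any item of $B$ out of the market.

\end{document}
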